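\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SO}{\mathsf{SO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{An exponential resolution barrier for orbit recovery\\ without particle picking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a three-dimensional volume from a noisy micrograph or tomogram that contains many rotated copies of it at unknown positions. Methods that avoid locating the copies usually rely on the third-order autocorrelation, which can be estimated from about $\sigma^6$ particles at noise variance $\sigma^2$.

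We prove that this rate cannot be attained at high resolution with a subexponential amount of data. At frequency cutoff $K$, a volume has $p\asymp K^3$ coefficients. The first three autocorrelations depend, up to an error $e^{-cK}$, on at most $0.94p$ numbers. For micrographs this holds under every distribution of viewing directions. As a consequence, near \emph{every} volume there are two non-congruent volumes that cannot be distinguished from fewer than order $\min\{\sigma^8,e^{cK}\}$ particles.

The exponent $8$ is sharp for refining an accurate initial model. For a random perturbation of any volume, the fourth-order autocorrelation is polynomially well conditioned in almost all directions, and $\sigma^8K^{O(1)}$ particles suffice. When the positions are known, $\sigma^6K^{O(1)}$ particles suffice. Thus, in this regime, unknown positions cost a factor $\sigma^2$, up to powers of the resolution.
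\end{abstract}

\section{Introduction}

\subsection{Problem setup}

In cryo-electron microscopy (cryo-EM) and tomography (cryo-ET), one records a large noisy field
\begin{align}
 y=\sum_i u_i(\cdot-x_i)+\sigma\xi . \label{eq:intro}
\end{align}
Each $u_i$ is a randomly rotated copy of an unknown volume $f$ (in a tomogram) or the projection of such a copy (in a micrograph). The positions $x_i$ are unknown and $\xi$ is white noise. This is the multi-target detection (MTD) model~\cite{mtd}. The aim is to recover $f$ up to a rigid motion.

Standard pipelines first estimate the $x_i$, a step called particle picking. It fails for small molecules~\cite{henderson}. Bendory, Boumal, Leeb, Levin and Singer~\cite{toward} proposed to skip it and to fit $f$ to the autocorrelations of $y$. Whether small molecules can be reached in this way depends on the number $N$ of particles that is needed.

\subsection{Method of moments and the role of resolution}

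Estimating a statistic of order $d$ takes about $\sigma^{2d}$ particles. For picked particles, order three generically suffices~\cite{fan,provable}. Without picking, the third-order autocorrelation of an isotropic micrograph is a function of three variables, as is $f$, which suggests that order three may still be enough~\cite{toward}. For tomograms, Balanov, Bendory and Edidin~\cite{rigid} placed the sample complexity between $\sigma^6$ and $\sigma^{10}$, under a condition on the boundary values of $f$. For cryo-EM with translations, the required order is listed as unknown in~\cite{weak}.

These sample-complexity results fix a finite-dimensional model and let $\sigma\to\infty$, so they do not track how the constants grow with the resolution. We show that this dependence is decisive.

\subsection{Motivating questions and main contributions}

We scale the particle to have radius one and assume that the detector records frequencies up to $K$. The volume then has $p\sim\frac{2}{9\pi}K^3$ coefficients at the recorded resolution.

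\paragraph{The information in third-order statistics.} Both the volume and its third-order autocorrelation have on the order of $K^3$ degrees of freedom. The comparison therefore depends on the leading constants.
\begin{quote}
\emph{Do three autocorrelations contain as many measurable quantities as the volume has coefficients?}
\end{quote}

\begin{thm}[Informal; see Theorem~\ref{thm:count}]
Up to an error exponentially small in $K$, the first three autocorrelations depend on at most $0.94p$ numbers.
\end{thm}

The statement involves no choice of basis and no assumption on the volume beyond its support. For micrographs, it covers every distribution of viewing directions.

\paragraph{The sample complexity problem.} A limitation of one statistic need not be a limitation of all methods.
\begin{quote}
\emph{How many particles does any method need to reach the resolution of the detector, and how many of them are the price of not picking?}
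\end{quote}

\begin{thm}[Informal; see Theorems~\ref{thm:lower} and~\ref{thm:refine}]
In every neighborhood of every volume, reconstruction requires $N\gtrsim\min\{\sigma^8,e^{cK}\}$, even if handedness is ignored. To reduce the error of an accurate initial model of a typical volume by any fixed factor, $\sigma^8K^{O(1)}$ particles suffice. With known positions, $\sigma^6K^{O(1)}$ suffice.
\end{thm}

The lower bound is global. The upper bounds are local: we do not prove that $\sigma^8K^{O(1)}$ particles suffice without an initial model.

\paragraph{Work structure.} Section~\ref{sec:problems} states the problems and reviews earlier work. Section~\ref{sec:dof} compares the autocorrelations of orders three and four. Section~\ref{sec:sample} gives the statistical results, and Section~\ref{sec:outlook} discusses their scope. The proofs are in the appendices.

\section{Problem statements}\label{sec:problems}

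\paragraph{Notation.} Let $\mathcal B$ be the unit ball of $\R^3$. A volume is a real function $f\in L^2(\mathcal B)$, extended by zero, and $\|\cdot\|$ is the $L^2$ norm. We write $\widehat f(k)=\int f(x)e^{-ik\cdot x}dx$. The distance between orbits is
\[
 d(f,f')=\inf_{g\in \mathsf E(3)}\|g\cdot f-f'\|,
\]
where $\mathsf E(3)$ includes reflections. Let $V=V_K$ be the Fourier--Bessel space, spanned by the Dirichlet eigenfunctions of $\mathcal B$ with eigenvalue at most $K^2$. By Weyl's law,
\begin{align}
 p=\dim V=\Big(\frac{2}{9\pi}+o(1)\Big)K^3. \label{eq:weyl}
\end{align}
The orthogonal projection onto a subspace $W$ is $\Pi_W$. All statements hold for $K$ sufficiently large. The constants $c,C>0$ may change from line to line and never depend on $K$, $\sigma$, $N$ or the volume.

\subsection{Multi-target detection at finite resolution}

Let $n=2$ for a micrograph and $n=3$ for a tomogram, and let $P:\R^3\to\R^n$ keep the first $n$ coordinates. For $R\in\SO(3)$, the particle image $u_R^f$ is defined by
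\[
 \int u_R^f\,\chi=\int f(x)\chi(PRx)\,dx\qquad\text{for all test functions }\chi .
\]
It is supported in the unit ball of $\R^n$, and $\|u_R^f\|\le\sqrt2\|f\|$.

\begin{problem}[MTD at resolution $K$]\label{prob:mtd}
Let $\T=\R^n/M\mathbb Z^n$ with $M\ge20$. Draw a Poisson process on $\T$ whose intensity is the reciprocal of the volume of a ball of radius $4$. Keep the points $x_i$ that have no other point within distance $4$. Let $\gamma$ be their intensity and $N=\gamma M^n$ their expected number. Draw independent rotations $R_i\sim\rho$. We observe
\[
 y=\Lambda(S+\sigma\xi),\qquad S=\sum_i u^f_{R_i}(\cdot-x_i),
\]
where $\xi$ is standard white noise, $\sigma\ge1$, and $\Lambda$ is the projection onto the Fourier modes with $|k|\le K$. The law of $y$ is denoted by $\mathbb P_f$. The goal is to estimate $f$ in the distance $d$.
\end{problem}

The particles are well separated in the sense of~\cite{rigid}. The torus serves to avoid edge effects.

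\subsection{Refinement of an initial model}

\begin{problem}[Refinement]\label{prob:refine}
Fix any volume $f_\circ$ with $\|f_\circ\|\le1$, and numbers $K^{-1}\le\alpha\le1$ and $0<\tau\le\alpha$. Let $\zeta,\zeta'$ be independent centered Gaussian vectors in $V$ with covariance $I/p$. The true volume and the initial model are
\[
 f=f_\circ+\alpha\zeta,\qquad f_*=f+\tau\zeta'.
\]
We observe $f_*$ and $y\sim\mathbb P_f$. The optimal risk is $\mathcal R=\inf_{\hat f}\E\|\hat f(y,f_*)-f\|^2$. We write $\mathcal R_{\rm picked}$ for the optimal risk when the positions $x_i$ are also observed.
\end{problem}

The initial model has risk $\tau^2$, and it fixes the pose.

\subsection{Assumptions on the rotations}

\begin{assum}\label{ass:iso}
For micrographs, $\rho$ is invariant under rotations of the image plane. For tomograms, $\rho$ is the Haar measure.
\end{assum}

We assume this throughout. It places no restriction on the viewing directions of a micrograph. For the upper bounds only, we also assume the following.

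\begin{assum}\label{ass:smooth}
The distribution $\rho$ is known and has a smooth positive density, also denoted by $\rho$.
\end{assum}

\subsection{Prior work}

\paragraph{Moments and sample complexity.} Moment methods for cryo-EM go back to Kam~\cite{kam}. The link between moment order and noise exponent is developed in~\cite{bandeira,fan,weak}. Under uniform rotations, projection preserves the second-order information~\cite{kam,projections}, a fact we use to treat tomograms. Smoothed analysis was brought to orbit recovery over $\SO(3)$ by Liu and Moitra~\cite{liumoitra}. In~\cite{rigid}, two antipodal boundary points act as anchors that remove the unknown translation, at the cost of two orders. We use three anchor points as a device in a proof, and do not require the volume to contain them.

\paragraph{Counting and instability.} Elser~\cite{elser} compared the numbers of constraints and unknowns for X-ray intensity correlations, and his viewpoint motivates Theorem~\ref{thm:count}. Our count uses the trace method for band-limited functions~\cite{landau}, restricted to invariant functions. Exponential instability of inverse problems has been derived from entropy comparisons in~\cite{mandache,krs}. Here the unknowns and the data have the same order of growth, so we use a topological argument instead.

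\paragraph{Our contribution relative to prior art.} To our knowledge, the published lower bounds for generic volumes without picking are those inherited from the picked problem. We obtain a strictly larger exponent, uniformly in the resolution, and match it locally with polynomial dependence on $K$.

\section{Degrees of freedom of the autocorrelations}\label{sec:dof}

\subsection{The first three orders}

\begin{definition}
The moments of a centered particle are $M_j^f=\E_{R\sim\rho}(u^f_R)^{\otimes j}$. The bispectrum $B^f$ is the restriction of $\widehat{M_3^f}$ to $k_1+k_2+k_3=0$. We let $e(f,f')$ be the largest of the suprema of
\[
 \big|\widehat{M_1^f}-\widehat{M_1^{f'}}\big|,\qquad \big|\widehat{M_2^f}-\widehat{M_2^{f'}}\big|,\qquad \big|B^f-B^{f'}\big|
\]
over frequencies with all $|k_i|\le K$.
\end{definition}

The first three autocorrelations of $y$ depend on $f$ only through $M_1^f$, $M_2^f$ and $B^f$. The full second moment enters through pairs of neighboring particles.

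\begin{thm}[Three orders are too few]\label{thm:count}
There is a polynomial map $\Phi:L^2(\mathcal B)\to\R^m$ of degree at most three, with $m\le0.94p$, such that for all volumes $f,f'$,
\begin{align}
 e(f,f')\le|\Phi(f)-\Phi(f')|+e^{-cK}b^2\|f-f'\|,\qquad b=\max\{1,\|f\|,\|f'\|\}. \label{eq:count}
\end{align}
The constant $c$ is absolute.
\end{thm}

The proof is in Appendix~\ref{app:count}. The bispectrum accounts for at most $0.587p$ numbers and the second moment for at most $0.349p$. In particular, at every volume there is a subspace of $V$ of dimension at least $0.06p$ in which the derivatives of the first three autocorrelations are exponentially small.

\subsection{The fourth order}

For $\Psi:(\R^n)^r\to\R$, set $\|\Psi\|_*^2=\int|\Psi(Y)|^2(1+|Y|^2)^7dY$. Let $\mathcal H_r$ be the Hilbert space of such $\Psi$ with finite norm and with spectrum in $\{|k_i|\le K\text{ for all }i\}$. We periodize $\Psi$ when it is applied on $\T$. Let $:\!y^{\otimes r}\!:$ be the tensor power with the Gaussian bias removed (the Wick power), so that $\E[:\!y^{\otimes r}\!:\,|\,S]=(\Lambda S)^{\otimes r}$. We use two statistics:
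\begin{align}
 T_\Psi&=\frac1N\int_\T\langle\Psi(\cdot-t),:\!y^{\otimes4}\!:\rangle\,dt &&(r=4,\text{ positions unknown}),\label{eq:T4}\\
 T_\Psi&=\frac1N\sum_i\langle\Psi(\cdot-x_i),:\!y^{\otimes3}\!:\rangle &&(r=3,\text{ positions known}).\label{eq:T3}
\end{align}
In both, the shift acts on every argument of $\Psi$.

\begin{lem}\label{lem:var}
We have $\E_fT_\Psi=\langle\Psi,\mu(f)\rangle_*$, where $\mu(f)\in\mathcal H_r$ is a homogeneous polynomial of degree $r$ in $f$ with $\|\mu(f)\|_*\le C\|f\|^r$. Moreover,
\[
 \operatorname{Var}_fT_\Psi\le C(\sigma+\|f\|)^{2r}\|\Psi\|_*^2/N .
\]
\end{lem}

Let $J(f):V\to\mathcal H_r$ be the derivative of $\mu$ at $f$.

\begin{thm}[Polynomial conditioning]\label{thm:cond}
Suppose that Assumption~\ref{ass:smooth} holds, and consider either \eqref{eq:T4} or \eqref{eq:T3}. For every $\epsilon>0$ there is $A=A(\epsilon,\rho)$ with the following property. If $\|f_\circ\|\le1$ and $(2K)^{-1}\le\alpha\le1$, then with probability at least $1-1/K$, the operator $J(f_\circ+\alpha\zeta)$ has at least $(1-\epsilon)p$ singular values that are at least $K^{-A}$.
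\end{thm}

Both results are proved in Appendix~\ref{app:upper}. The idea is that three point masses turn the fourth-order autocorrelation into a measurement of the spherical means of the volume, centered on the triangle that they span. This gives one well-conditioned test volume. Anti-concentration of polynomials then transfers the conditioning to random perturbations of any volume.

\section{Sample complexity without particle picking}\label{sec:sample}

\subsection{Statistical distance between observations}

Let $H^2(\mathbb P,\mathbb Q)=\int(\sqrt{d\mathbb P}-\sqrt{d\mathbb Q})^2$. The usual moment bounds for independent samples do not apply to a single field of interacting particles. The next proposition replaces them.

\begin{proposition}\label{prop:hell}
For all volumes $f,f'$, with $b$ as in \eqref{eq:count},
\[
 H^2(\mathbb P_f,\mathbb P_{f'})\le Ce^{Cb^2}\Big[\frac{N}{\sigma^8}\|f-f'\|^2+N^2K^6e(f,f')^2\Big].
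\]
\end{proposition}

Together with Theorem~\ref{thm:count}, this gives an absolute constant $c_0>0$ such that, whenever $N\le e^{c_0K}$,
\begin{align}
 H^2(\mathbb P_f,\mathbb P_{f'})\le Ce^{Cb^2}\Big[\Big(\frac{N}{\sigma^8}+e^{-c_0K}\Big)\|f-f'\|^2+N^2K^6|\Phi(f)-\Phi(f')|^2\Big]. \label{eq:master}
\end{align}

\subsection{Sample complexity bounds}

\begin{thm}[The resolution barrier]\label{thm:lower}
Let $f_\circ$ be any volume with $\|f_\circ\|\le1$, let $e^{-K}\le\tau\le1$, and let $W\subset V$ be any subspace of dimension at least $0.97p$. There are volumes $f,f'\in f_\circ+W$, each at distance $\tau$ from $f_\circ$ in $L^2$, such that $d(f,f')\ge\tau/7$ and
\[
 H^2(\mathbb P_f,\mathbb P_{f'})\le C\tau^2\big(N\sigma^{-8}+e^{-c_0K}\big)\qquad\text{for all }\sigma\ge1,\ N\le e^{c_0K}.
\]
Consequently, if
\[
 N\le\min\{c\,\sigma^8/\tau^2,\ e^{c_0K}\},
\]
then for one of these two volumes any given estimator has error at least $\tau/14$ with probability at least $1/3$. All constants are absolute.
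\end{thm}

One may take $W=V_{0.99K}$, so the ambiguity is not confined to the edge of the band. The next theorem shows that the barrier also applies to typical volumes, and that its exponent is correct.

\begin{thm}[Sharp exponent for refinement]\label{thm:refine}
Consider Problem~\ref{prob:refine}.
\begin{enumerate}
\item[(i)] If $\tau\le K^{-10}$ and $N\le\min\{cK^3\sigma^8/\tau^2,\ e^{c_0K}\}$, then $\mathcal R\ge\tau^2/20$. Here $c$ is absolute.
\end{enumerate}
Under Assumption~\ref{ass:smooth}, for every $\epsilon>0$ there is $A=A(\epsilon,\rho)$ such that the following hold for $\tau\le K^{-A}$.
\begin{enumerate}
\item[(ii)] If $N\ge K^A\sigma^8/\tau^2$, then $\mathcal R\le\epsilon\tau^2$.
\item[(iii)] If $N\ge K^A\sigma^6/\tau^2$, then $\mathcal R_{\rm picked}\le\epsilon\tau^2$.
\end{enumerate}
\end{thm}

The lower bounds are proved in Appendix~\ref{app:lower} and the upper bounds in Appendix~\ref{app:upper}. The estimator in (ii) and (iii) is one truncated least-squares step applied to \eqref{eq:T4} or \eqref{eq:T3}.

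For example, let $\tau$ and $1/\sigma$ be sufficiently large negative powers of $K$, and let $N$ be about $K^A\sigma^6/\tau^2$. With known positions, the risk can be reduced to $\epsilon\tau^2$. Without them, it stays above $\tau^2/20$.

\section{Applications and outlook}\label{sec:outlook}

\subsection{Applications to cryo-EM and cryo-ET}

Theorem~\ref{thm:lower} applies to every estimator, including expectation-maximization and learned methods. It holds when $\rho$ is known, and hence when it is unknown. It survives any processing of $y$, such as cropping. It also survives a contrast transfer function of modulus at most one, which can be simulated by filtering $y$ and adding noise. Positivity does not remove the barrier. Unit vectors of $V$ are bounded by $CK^{3/2}$, so $f$ and $f'$ are nonnegative when $f_\circ$ is bounded below by a positive constant on $\mathcal B$ and $\tau\le K^{-2}$.

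The theorem is compatible with exact identifiability from three autocorrelations at fixed $K$. What it restricts is the constant. Suppose that for a fixed $\tau$ some method achieves error below $\tau/14$ with probability above $2/3$, throughout the $\tau$-ball about some volume, using $A_K\sigma^6$ particles for all $\sigma\ge1$. Taking $\sigma^2$ to be a large multiple of $A_K$ shows that $A_K\ge c_\tau e^{c_0K/4}$.

\subsection{Open questions and future work}

\paragraph{Global recovery.} It remains open whether $\sigma^8K^{O(1)}$ particles suffice for typical volumes without an initial model.

\paragraph{Constants.} We have not optimized $0.94$, $c_0$ or $A$, and we make no numerical claim about a particular value of $K$.

\paragraph{Escaping the barrier.} The count uses in-plane isotropy and a model that fills the ball. It does not cover tilted specimens with preferred orientations. Nor does it cover strong priors such as sparsity, which lower the exponent for picked particles~\cite{sparse}.

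\appendix

\section{Proof of Theorem~\ref{thm:count}}\label{app:count}

\subsection{Counting invariant band-limited functions}

Identify $\R^4$ with $\mathbb C^2$. Let $\Gamma$ be a finite unitary group in which only the identity is a scalar. Let $G$ be generated by $\Gamma$ and the scalars $e^{i\theta}$. For compact convex $G$-invariant sets $X,\Xi\subset\R^4$ with nonempty interior, define
\[
 \nu(X,\Xi)=\int_X\int_\Xi\delta(\xi\cdot ix)\,d\xi\,dx=\int_X\frac{\operatorname{vol}_3(\Xi\cap(ix)^\perp)}{|x|}\,dx .
\]
This quantity is symmetric in $X$ and $\Xi$.

\begin{lem}\label{lem:count}
For every $\epsilon>0$ there is $c>0$ such that, for large $K$, there is a linear map $L$ from the real $G$-invariant finite measures on $X$ to $\R^m$ satisfying
\[
 m\le(1+\epsilon)\frac{\nu(X,\Xi)}{(2\pi)^4|\Gamma|}K^3,\qquad \sup_{K\Xi}|\widehat u|\le|Lu|+e^{-cK}\|u\|_{\rm TV}.
\]
\end{lem}

\begin{proof}
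Fix a small $\eta>0$ and normalize $\|u\|_{\rm TV}=1$. Let $\chi$ be the indicator of $(1+\eta)\Xi$ convolved with the Gaussian density of covariance $I/K$. Define $v$ by $\widehat v(\xi)=\chi(\xi/K)\widehat u(\xi)$. Then $v$ is real and $G$-invariant, and it is the convolution of $u$ with a kernel bounded by $CK^4e^{-K|x|^2/2}$. It follows that:
\begin{itemize}
\item $|\widehat v-\widehat u|\le e^{-cK}$ on $K\Xi$;
\item the $L^1$ and $L^2$ norms of $v$ outside $(1+\eta)X$ are at most $e^{-cK}$;
\item the $L^2$ norm of $\widehat v$ outside $(1+2\eta)K\Xi$ is at most $e^{-cK}$.
\end{itemize}

Choose smooth $G$-invariant functions $a,\beta$ with values in $[0,1]$. They equal one on $(1+2\eta)X$ and $(1+2\eta)\Xi$, and are supported in $(1+3\eta)X$ and $(1+3\eta)\Xi$, respectively. Let $Q$ be multiplication by $a$, followed by the Fourier multiplier $\beta(\xi/K)$, followed by multiplication by $a$, acting on real invariant $L^2$ functions. Then $0\preceq Q\preceq I$ and $\|v-Qv\|\le Ce^{-cK}$.

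Let $E$ be the span of the eigenvectors of $Q$ with eigenvalue at least $1-\eta$. Then
\[
 \dim E\le\frac{\tr Q}{1-\eta},\qquad \|v-\Pi_Ev\|\le\eta^{-1}\|v-Qv\| .
\]
Since $\sup|\widehat v|\le\|v\|_1\le C\|v\|+e^{-cK}$, a constant multiple of the map $u\mapsto\Pi_Ev$ satisfies the required inequality, after decreasing $c$.

It remains to compute the trace. With $\check\beta$ the inverse Fourier transform of $\beta$,
\[
 K^{-3}\tr Q=\frac1{|\Gamma|}\sum_{g\in\Gamma}\int a(x)^2\,\frac{K}{2\pi}\int_{-\pi}^{\pi}\check\beta\big(K(x-e^{i\theta}gx)\big)\,d\theta\,dx .
\]
The curve $e^{i\theta}gx$ is a circle of radius $|x|$ and $\check\beta$ is a Schwartz function. Hence $K$ times the inner integral is bounded by $C/|x|$, which is locally integrable.

If $g\ne1$, then almost every $x$ is not an eigenvector of $g$. For such $x$ the circle misses $x$, and the term tends to zero. If $g=1$, the substitution $\theta=s/K$ gives the limit
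\[
 \frac1{2\pi}\int_\R\check\beta(-s\,ix)\,ds=(2\pi)^{-4}\int\beta(\xi)\delta(\xi\cdot ix)\,d\xi .
\]
By dominated convergence, $\limsup K^{-3}\tr Q\le(1+3\eta)^6\nu(X,\Xi)/((2\pi)^4|\Gamma|)$. Now take $\eta$ small.
\end{proof}

\subsection{The three contributions}

We first treat micrographs. By Assumption~\ref{ass:iso}, each $M_j^f$ is invariant under simultaneous rotations of its arguments.

\paragraph{The bispectrum.} Identify $\{(x_1,x_2,x_3)\in\mathbb C^3:\sum x_j=0\}$ isometrically with $\mathbb C^2$, and let $\Gamma=S_3$ permute the points. The bispectrum is the Fourier transform of the image of $M_3^f$ under subtraction of the centroid. This measure is supported in the ball $X=\{\sum|x_j|^2\le3\}$. The frequencies range over $K\Xi$, where $\Xi=\{\max|k_j|\le1\}$.

Write $k_j=3^{-1/2}(z_1e^{2\pi ij/3}+z_2e^{-2\pi ij/3})$. Then
\[
 |k_j|^2=\tfrac13|z|^2(1+s\cdot e_j),
\]
where $s\in S^2$ is the image of $z/|z|$ under the Hopf map and $e_1,e_2,e_3$ are equatorial unit vectors at angles $2\pi/3$. If $z/|z|$ is uniform, then so is $s$. Put $t=\max_js\cdot e_j\in[0,1]$. The boundary of $\Xi$ is $|z|^2=3/(1+t)$, so
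\[
 \nu(X,\Xi)=\frac{4\pi}{3}3^{3/2}\int_\Xi\frac{dz}{|z|}=\frac{4\pi}{3}3^{3/2}\cdot\frac{2\pi^2}{3}3^{3/2}\,\E(1+t)^{-3/2}=24\pi^3\,\E(1+t)^{-3/2}.
\]
We have $t=\sin\vartheta\cos\varphi$, where $\vartheta$ is the polar angle of $s$ and $\varphi$ is independent and uniform on $[0,\pi/3]$. Therefore
\[
 \E t=\frac{3\sqrt3}{8},\qquad \E t^2=\frac13+\frac{\sqrt3}{4\pi}.
\]
The function $(1+t)^{-3/2}$ has negative third derivative. On $[0,1]$ it therefore lies below the quadratic that matches it at $0$ and to first order at $1$. That quadratic is at most $1-1.02t+0.39t^2$, and hence $\E(1+t)^{-3/2}\le0.5213$. By \eqref{eq:weyl}, the limiting ratio of the count in Lemma~\ref{lem:count} to $p$ is
\[
 \frac{24\pi^3}{6(2\pi)^4}\cdot\frac{9\pi}{2}\,\E(1+t)^{-3/2}=\frac98\,\E(1+t)^{-3/2}<0.587 .
\]

\paragraph{The second moment.} Here $\Gamma=S_2$, and both $X$ and $\Xi$ are the product of two unit discs. For independent uniform points $x,\xi$ of the unit disc, $\xi\cdot ix$ has the density
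\[
 q(t)=\frac4\pi\int_{|t|}^1\sqrt{1-t^2/r^2}\,dr=\frac4\pi\Big(\sqrt{1-t^2}-|t|\arccos|t|\Big),\qquad|t|\le1 .
\]
Thus
\[
 \nu(X,\Xi)=\pi^4\int q^2=32\pi^2\int_0^{\pi/2}(\sin\theta-\theta\cos\theta)^2\sin\theta\,d\theta=32\pi^2\Big(\frac{16}{27}-\frac\pi9\Big).
\]
The limiting ratio to $p$ is $\frac{8}{3\pi}-\frac12<0.349$.

\paragraph{The first moment.} By rotation invariance, $\widehat{M_1^f}(k)=\int J_0(|k||x|)M_1^f(x)\,dx$. Truncating the power series of $J_0$ after $\lceil2K\rceil$ terms makes an exponentially small error for $|k|\le K$. This contributes $O(K)=o(p)$ linear functionals of $M_1^f$.

\medskip
Let $\Phi(f)$ collect the three families of functionals, suitably scaled. Since $0.587+0.349<0.94$, there are at most $0.94p$ of them. Applying the estimates above to $M_j^f-M_j^{f'}$, whose total variation is at most $Cb^2\|f-f'\|$, gives \eqref{eq:count}.

For tomograms, $\widehat{M_j^f}(k_1,\dots,k_j)=\E\prod_i\widehat f(R^Tk_i)$ is invariant under simultaneous rotations. The frequencies in the definition of $e(f,f')$ span at most a plane, which can be rotated to the image plane. So $e(f,f')$ equals its value for micrographs with Haar rotations. \qed

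\section{Proofs of the lower bounds}\label{app:lower}

\subsection{Proof of Proposition~\ref{prop:hell}}

For $s\in[0,1]$, assign to each Poisson point independently the volume $f'$ with probability $s$, and $f$ otherwise. Let $\omega$ be the marked configuration, $S(\omega)$ the resulting field, and
\[
 p_s(y)=\E\,\phi\big(y-\Lambda S(\omega)\big),
\]
where $\phi$ is the density of $\sigma\Lambda\xi$ on the finite-dimensional range of $\Lambda$.

Given the positions and rotations, the derivative in $s$ is a sum over the points of the effect of changing one label. We rewrite this sum by the Mecke formula for Poisson processes~\cite[Chapter 4]{last}. The label of a point added at $x$ matters only if $\omega$ has no point within distance $4$ of $x$. Conditionally on that event, $\omega$ has the law of $\omega_x$, the configuration with all points in that ball removed.

Put $\Delta_x=S(\omega_x)-S(\omega)$. This function is supported within distance $9$ of $x$. Since the retained points are separated, $\|\Delta_x\|\le Cb$. Writing $u_x=u^f_R(\cdot-x)$ and $u_x'=u^{f'}_R(\cdot-x)$, we obtain
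\[
 \partial_sp_s(y)=\E\big[\phi(y-\Lambda S(\omega))\,Z\big],\qquad Z=\gamma\int_\T\E_R\big[\mathcal E(\Delta_x+u'_x)-\mathcal E(\Delta_x+u_x)\big]dx,
\]
where
\[
 \mathcal E(w)=\exp\Big(\frac{\langle y-\Lambda S(\omega),\Lambda w\rangle}{\sigma^2}-\frac{\|\Lambda w\|^2}{2\sigma^2}\Big).
\]
By Cauchy--Schwarz, $\int(\partial_sp_s)^2/p_s\le\E Z^2$, the expectation being under the joint law of $(\omega,y)$. Given $\omega$, we have $\E\,\mathcal E(w)\mathcal E(w')=\exp(\langle\Lambda w,\Lambda w'\rangle/\sigma^2)$. Expanding the exponential gives
\begin{align}
 \E Z^2=\gamma^2\,\E\sum_{l\ge1}\frac{\|\Lambda^{\otimes l}W_l\|^2}{\sigma^{2l}\,l!},\qquad W_l=\int_\T\E_R\big[(\Delta_x+u_x')^{\otimes l}-(\Delta_x+u_x)^{\otimes l}\big]dx. \label{eq:chaos}
\end{align}

The integrand of $W_l$ has norm at most $l(Cb)^l\|f-f'\|$, and integrands at points more than $18$ apart are orthogonal. Hence $\|W_l\|^2\le CM^nl^2(Cb)^{2l}\|f-f'\|^2$. Since $\sigma\ge1$, the terms with $l\ge4$ in \eqref{eq:chaos} sum to at most $Ce^{Cb^2}N\sigma^{-8}\|f-f'\|^2$.

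For $l\le3$, put $D_j=M_j^{f'}-M_j^f$. Then $W_l$ is a sum of at most seven tensors, each a permutation of
\[
 \int_\T\Delta_x^{\otimes(l-j)}\otimes D_j(\cdot-x)\,dx,\qquad1\le j\le l .
\]
There are at most $C(KM)^n$ lattice frequencies in the band. For $j\le2$, Parseval's identity gives $\|\Lambda^{\otimes j}D_j\|\le CK^3e(f,f')$. After applying $\Lambda^{\otimes l}$, the corresponding tensor therefore has norm at most $CM^nb^2K^3e(f,f')$.

For $j=l=3$, the Fourier transform of the tensor equals $M^n(B^{f'}-B^f)$ on $k_1+k_2+k_3=0$ and vanishes at the other lattice frequencies. Its norm in the band is at most $CM^{n/2}K^3e(f,f')$.

The proposition follows from $H^2(\mathbb P_f,\mathbb P_{f'})\le\frac14\sup_s\int(\partial_sp_s)^2/p_s$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We use Gromov's waist theorem~\cite{gromov,memarian}. It states that a continuous map $S^q\to\R^m$, $m\le q$, has a fiber whose geodesic $\theta$-neighborhood has, for every $\theta>0$, at least the measure of the $\theta$-neighborhood of an equatorial $S^{q-m}$.

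Apply this to $h\mapsto\Phi(f_\circ+\tau h)$ on the unit sphere of $W$, and call the fiber $\mathcal F$. Take $\sin^2\theta=0.97$. The neighborhood of the equator consists of the points whose last $m$ coordinates have squared norm at most $0.97$. Since $m/\dim W\le0.94/0.97<0.9691$, its normalized measure tends to one. So does that of the $\theta$-neighborhood of $\mathcal F$.

Fix $h_0\in\mathcal F$ and put $f=f_\circ+\tau h_0$. Suppose that $d(f,f_\circ+\tau h)<\tau/7$ for every $h\in\mathcal F$. Then $\mathcal F$ lies within distance $1/7$ of the set
\[
 \mathcal O=\{\tau^{-1}\Pi_W(g\cdot f-f_\circ):g\in\mathsf E(3)\}.
\]
For $v\in W$ we have $\langle g\cdot f,v\rangle=\langle f,g^{-1}\cdot v\rangle$ and $\|\nabla v\|\le K\|v\|$. Thus $g\mapsto\Pi_W(g\cdot f)$ is $CK$-Lipschitz for translations of length at most two, and it vanishes for longer ones. Hence $\mathcal O$ is covered by $(CK/\tau)^6=e^{O(K)}$ balls of radius $0.005$.

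A ball of radius $0.15$ meets the unit sphere inside a cap of angular radius $\arcsin0.15$. So the $\theta$-neighborhood of $\mathcal F$ is covered by $e^{O(K)}$ caps of angular radius
\[
 \theta+\arcsin0.15<1.55<\pi/2 .
\]
Each cap has measure at most $e^{-cp}$. Since $p\asymp K^3$, this is a contradiction.

Therefore some $f'=f_\circ+\tau h$ with $h\in\mathcal F$ has $d(f,f')\ge\tau/7$ and $\Phi(f')=\Phi(f)$. The Hellinger bound is now \eqref{eq:master}. For $N$ in the stated range, the total variation distance is at most $H\le1/3$. An estimate cannot be at distance less than $\tau/14$ from both volumes, so the two failure probabilities sum to at least $2/3$. \qed

\subsection{Proof of Theorem~\ref{thm:refine}(i)}

We follow the proof of the multivariate van Trees inequality~\cite{gill}, with a weight matrix that selects the directions invisible to $\Phi$.

Let $z,z_*\in\R^p$ be the coordinates of $f-f_\circ$ and $f_*-f_\circ$ in an orthonormal basis of $V$, and regard $\Phi$ as a function of $z$. Let $p_z$ be the density of $\mathbb P_f$, and let $I_z(v)=\int(\partial_vp_z)^2/p_z$. Apply \eqref{eq:master} to $f'=f+sv$, divide by $s^2$, and let $s\to0$. Fatou's lemma gives
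\begin{align}
 I_z(v)\le Ce^{C|z|^2}\big[(N\sigma^{-8}+1)|v|^2+N^2K^6|D\Phi(z)v|^2\big]. \label{eq:fisher}
\end{align}
Define
\[
 U(z)=\big(I+N^2K^6D\Phi(z)^TD\Phi(z)\big)^{-1}.
\]
Then $0\preceq U\preceq I$ and $N^2K^6\|D\Phi\,U\|^2\le1$. Also $U$ is the identity on $\ker D\Phi$, so $\tr U\ge0.06p$. Since $\E e^{C|z|^2}$ is bounded for large $p$, \eqref{eq:fisher} implies
\begin{align}
 \E|U\nabla_z\log p_z(y)|^2\le Cp(N\sigma^{-8}+1). \label{eq:score}
\end{align}

We also need to control the variation of $U$. On any line parallel to a coordinate axis, each entry of $U$ is a rational function of degree at most $4p$ with values in $[-1,1]$. Its total variation on the line is thus at most $8p$. Each coordinate of $z$ has density at most $\sqrt p/\alpha$. Writing $(\dv U)_i=\sum_j\partial_jU_{ij}$, we get
\begin{align}
 \E|\dv U|\le8p^{7/2}/\alpha. \label{eq:div}
\end{align}

Let $\hat z$ be any estimator. We may project it onto the ball of radius $2\tau$ about $z_*$. This increases its risk by only $o(\tau^2)$, because $|z-z_*|>2\tau$ has probability at most $e^{-cp}$. Let $\mathcal R'$ be the risk of the projected estimator, and let $q$ be the joint density of $(z,z_*,y)$. Integration by parts in $z$ gives
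\begin{align}
 t:=\E\tr U=\E\big[(\hat z-z)\cdot\dv U\big]+\E\big[(\hat z-z)\cdot U\nabla_z\log q\big]. \label{eq:ibp}
\end{align}
We have $|\hat z-z|\le2\tau+|z_*-z|$, and $z_*-z$ is independent of $z$. By \eqref{eq:div}, the first term is at most $24\tau p^{7/2}/\alpha=o(p)$, since $\tau/\alpha\le K^{-9}$.

The vector $\nabla_z\log q$ is the sum of the scores of the prior, of $z_*$, and of $y$. Given $z$, the last two are centered and independent. Using $U^2\preceq U$ and \eqref{eq:score},
\[
 \E|U\nabla_z\log q|^2\le\frac{p^2}{\alpha^2}+\frac{tp}{\tau^2}+Cp(N\sigma^{-8}+1)\le\frac{p}{\tau^2}(t+0.002p),
\]
provided that the constant $c$ in the hypothesis is small. Cauchy--Schwarz in \eqref{eq:ibp} and the bound $t\ge0.06p$ now give
\[
 \mathcal R'\ge\frac{(t-o(p))^2}{p(t+0.002p)}\,\tau^2\ge(0.058-o(1))\tau^2 .\qquad\qed
\]

\section{Proofs of the upper bounds}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:var}}

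The periodization of $\Psi\in\mathcal H_r$ is fixed by $\Lambda^{\otimes r}$. So we may replace $y$ by $S+\sigma\xi$ in the statistics, and the mean is obtained by replacing the Wick power by $S^{\otimes r}$. This defines $\mu_\Psi(f)=\E_fT_\Psi$ for every $\Psi$ with $\|\Psi\|_*<\infty$, whether or not it is band-limited.

Split $\Psi=\sum_\ell\Psi_\ell$ along the unit cubes of $\R^{nr}$. Since $nr\le12$, Cauchy--Schwarz gives $\sum_\ell\|\Psi_\ell\|\le C\|\Psi\|_*$. The norm of $S$ on a unit cube is at most $C\|f\|$. Therefore $|\mu_\Psi(f)|\le C\|\Psi\|_*\|f\|^r$, and the same bound holds for the associated multilinear form.

For fixed $\ell$, write $NT_{\Psi_\ell}$ as a sum of $O(M^n)$ terms according to the cell of side at most one that contains $t$ or $x_i$. Each term has second moment at most $C(\sigma+\|f\|)^{2r}\|\Psi_\ell\|^2$. It depends only on the marked Poisson process and the noise in $r+1$ regions of bounded size, so it is independent of all but boundedly many other terms. Thus
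\[
 \operatorname{Var}T_{\Psi_\ell}\le C(\sigma+\|f\|)^{2r}\|\Psi_\ell\|^2/N .
\]
Summing the standard deviations over $\ell$ completes the proof. \qed

\medskip
We record a formula for the mean. Suppose that $r=4$ and that $\Psi$ is supported on configurations of diameter less than $2$. Two different particles cannot contribute to the same configuration, so
\begin{align}
 \mu_\Psi(f)=\E_R\int\overline\Psi(PRx_1,\dots,PRx_4)\prod_{j=1}^4f(x_j)\,dx,\qquad\overline\Psi=\int\Psi(\cdot-t)\,dt. \label{eq:single}
\end{align}
If $r=3$ and $\Psi$ is supported where all three points have norm less than $3$, then likewise $\mu_\Psi(f)=\E_R\langle\Psi,(u^f_R)^{\otimes3}\rangle$.

\subsection{A well-conditioned test volume}

\begin{lem}\label{lem:witness}
Under Assumption~\ref{ass:smooth}, for every $\epsilon>0$ and all large $K$ there is $f_0\in V$ with $\|f_0\|\le K^2$ such that $J(f_0)$ has at least $(1-\epsilon)p$ singular values that are at least $K^{-4}$.
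\end{lem}

\begin{proof}
We let $K\to\infty$ with an arbitrary choice of $M=M(K)$. The notation $O(K^{-\infty})$ means $O(K^{-s})$ for every $s$. Fix a small $\eta>0$ and a large integer $L$.

\emph{Step 1: the anchors.} Call $(x,k)\in\R^3\times\R^3$ admissible if $|x|\le1-\eta$, $0<|k|\le1-\eta$, and the line $x+\R k$ is at distance at least $\eta$ from the origin. These lines form a compact set. Each crosses, transversally and at a relative interior point, some triangle with one vertex at $0$ and the other two in the open unit ball. This property is stable under small perturbations.

Take a finite subcover, and replace each of its triangles by $L$ small generic perturbations that keep the vertex $0$. We obtain finitely many triangles in distinct planes, such that every admissible line crosses at least $L$ of them in this way. Let $\mathcal A$ be the set of their vertices, including $0$. We can arrange that all pairwise distances in $\mathcal A$ are distinct.

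\emph{Step 2: the test volume.} Let $\psi$ be a radial Schwartz function with $\widehat\psi=1$ on $|k|\le1-\eta/2$ and $\widehat\psi=0$ on $|k|\ge1-\eta/3$. Put $\psi_K(x)=\chi(x)K^3\psi(Kx)$, where $\chi$ is a radial cutoff, equal to one near $0$, whose translates by $\mathcal A$ are supported inside $\mathcal B$. Then
\[
 \widehat{\psi_K}(k)=\widehat\psi(k/K)+O((K+|k|)^{-\infty}).
\]
Define $f_0=\Pi_V\sum_{a\in\mathcal A}\psi_K(\cdot-a)$, so that $\|f_0\|=O(K^{3/2})$.

Let $v$ be a normalized Dirichlet eigenfunction with eigenvalue $\kappa^2$. The mean value property for the Helmholtz equation gives $\langle\psi_K(\cdot-a),v\rangle=\widehat{\psi_K}(\kappa)v(a)$, and $|v(a)|\le C\kappa^{3/2}$. Summing over $\kappa>K$ shows that the projection $\Pi_V$ changes the sum by $O(K^{-\infty})$ in $L^2$. Hence, up to $O(K^{-\infty})$, the volume $f_0$ acts as $\sum_a\delta_a$ on polynomially bounded functions with spectrum in $|k|\le(1-\eta/2)K$.

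\emph{Step 3: isolating one triangle.} Fix an admissible pair $(x_0,k_0)$, and let $T=(a_1,a_2,a_3)$, with $a_3=0$, be one of the triangles crossed by its line. A \emph{view} of an ordered triple is a translate of its image under some $PR$. We claim that, for almost every $(x_0,k_0)$, there is a rotation $R_0$ with $R_0^Te_1=k_0/|k_0|$ such that the configuration
\[
 Y^0=(PR_0a_1,PR_0a_2,PR_0a_3,PR_0x_0)
\]
has the following properties.
\begin{enumerate}
\item[(a)] Its first three points are not a view of any ordered triple in $\mathcal A^3$ other than $T$.
\item[(b)] None of its triples containing the fourth point is a view of a triple in $\mathcal A^3$.
\end{enumerate}

To prove this, consider a non-collinear triple and another triple with different side lengths. Let $G$ and $G'$ be the $2\times2$ Gram matrices of their edge vectors, so that $D=G'-G\ne0$. For $n=3$, the triples have no common view. For $n=2$, a view of the first has Gram matrix $G-vv^T$, where $v$ has a density on $\R^2$ when $R$ is uniform. If this is also a view of the second, then $D+vv^T$ has rank at most one, so
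\[
 \det D+v^T\operatorname{adj}(D)\,v=0 .
\]
This is a nontrivial polynomial equation, and it holds with probability zero. The triples in (a) have different side lengths by Step 1. For almost every $x_0$, the triples $(a_i,a_j,x_0)$ are non-collinear and have a side length that does not occur in $\mathcal A^3$. The claim follows from Fubini's theorem. We also assume that $x_0$ lies in none of the planes of the triangles.

Conditions (a) and (b) are open. Choose a smooth translation-invariant function $\Theta\ge0$ on $(\R^n)^4$, independent of $K$, with $\Theta(Y^0)=1$. Take its support, modulo translations, in a small neighborhood of $Y^0$ on which (a) and (b) hold and the diameter is less than $2$.

\emph{Step 4: reading a wave packet.} Fix $g$ with $\|g\|=1$ and $\widehat g\in C_c^\infty(\R^3)$, and set
\[
 \varphi(x)=\varphi_{x_0,k_0}(x)=K^{3/4}g\big(\sqrt K(x-x_0)\big)e^{iKk_0\cdot(x-x_0)} .
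\]
Let $\mathcal P$ be the plane of $T$ and $\mathsf M$ the reflection in $\mathcal P$. The spectrum of $\varphi$ lies within $O(\sqrt K)$ of $Kk_0$, hence on one side of $\mathcal P$. On that side, parametrize the sphere $|\xi|=\kappa$ by the component $\xi_\parallel\in\mathcal P$. For $a\in\mathcal P$, define
\[
 \beta(a,\kappa)=(2\pi)^{-5}\kappa^2\int\widehat\varphi(\xi)e^{i\xi\cdot a}\,d\xi_\parallel .
\]
Fourier inversion in $\mathcal P$ gives, for every $\xi\ne0$,
\begin{align}
 |\xi|^{-2}\int_{\mathcal P}\beta(a,|\xi|)e^{-i\xi\cdot a}\,da=(2\pi)^{-3}\big(\widehat\varphi(\xi)+\widehat\varphi(\mathsf M\xi)\big). \label{eq:plane}
\end{align}
This is the familiar inversion of spherical means centered on a plane; see~\cite{kuchment}.

The phase in the definition of $\beta$ is $\xi\cdot(a-x_0)$. Its gradient in $\xi_\parallel$ is $a-a(\xi)$, where $a(\xi)$ is the point at which $x_0+\R\xi$ meets $\mathcal P$. On the spectrum of $\varphi$, this point is within $O(K^{-1/2})$ of a fixed interior point of $T$. The amplitude varies on the scale $\sqrt K$. Repeated integration by parts therefore gives $\beta=O((K(1+|a|))^{-\infty})$ for $a\notin T$. So \eqref{eq:plane} holds with the integral restricted to $T$, up to $O(K^{-\infty})$.

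Let $\lambda_j(a)\in[0,1]$ be the barycentric coordinates of $a\in T$, and define the translation-invariant function
\[
 \overline\Psi(Y)=\Theta(Y)\int_0^\infty\!\!\int_T\beta(a,\kappa)\exp\Big(i\kappa\,e_1\cdot\Big(y_4-\sum_{j=1}^3\lambda_j(a)y_j\Big)\Big)da\,d\kappa .
\]
For $r=4$, let $\Psi^0(Y)=\overline\Psi(Y)\chi_0(y_3)$, where $\chi_0\in C_c^\infty(\R^n)$ has integral one. For $r=3$, let $\Psi^0(y_1,y_2,y_4)=\overline\Psi(y_1,y_2,0,y_4)$. Complex test functions are handled through their real and imaginary parts.

We have $|\beta|=O(K^{9/4})$, and $\kappa$ ranges over an interval of length $O(\sqrt K)$ about $K|k_0|$. Thus $\|\Psi^0\|_*=O(K^{11/4})$. In each variable, the exponential has frequency at most $\kappa\le(1-\eta)K+O(\sqrt K)$, and the other factors are fixed smooth functions. Cutting the spectrum off smoothly below $(1-\eta/2)K$ therefore changes $\Psi^0$ by $O(K^{-\infty})$, with all derivatives and polynomial weights. Call the result $\Psi$. It lies in the complexification of $\mathcal H_r$.

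We now differentiate $\mu_\Psi$ at $f_0$ in a unit direction $h\in V$. Up to $O(K^{-\infty})$, we may use $\Psi^0$, formula \eqref{eq:single} or its analogue for $r=3$, and point masses in place of $f_0$. By (b), the only nonzero terms are those in which $h$ is paired with $y_4$. By (a), the other points must then be the vertices of $T$, in order. In both cases,
\begin{align}
 D\mu_\Psi(f_0)h=\int h(x)F(x)\,dx+O(K^{-\infty}), \label{eq:read}
\end{align}
where, with $\omega=R^Te_1$,
\[
 F(x)=\E_R\Big[\Theta(PRa_1,PRa_2,0,PRx)\int_0^\infty\!\!\int_T\beta(a,\kappa)e^{i\kappa\omega\cdot(x-a)}da\,d\kappa\Big].
\]
Let $w(\omega,x)$ be the density on $S^2$ of the image of $\Theta(PRa_1,PRa_2,0,PRx)\rho(R)\,dR$ under $R\mapsto\omega$. It is smooth, and $w(\omega_0,x_0)>0$ for $\omega_0=k_0/|k_0|$. Passing to the variable $\xi=\kappa\omega$ and using \eqref{eq:plane},
\[
 F(x)=(2\pi)^{-3}\int w\big(\xi/|\xi|,x\big)e^{i\xi\cdot x}\big(\widehat\varphi(\xi)+\widehat\varphi(\mathsf M\xi)\big)d\xi+O(K^{-\infty}).
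\]
In the first term, substitute $\xi=Kk_0+\sqrt K\xi'$ and expand $w$ about $(\omega_0,x_0)$. Do the same in the second term at the reflected point. This gives
\begin{align}
 F=w(\omega_0,x_0)\big(\varphi+c_T\,\varphi\circ\mathsf M\big)+o(1)\quad\text{in }L^2(\mathcal B),\qquad c_T=\frac{w(\mathsf M\omega_0,\mathsf Mx_0)}{w(\omega_0,x_0)}. \label{eq:packet}
\end{align}
For $n=3$, we have $c_T=0$ if the support of $\Theta$ is small. For $n=2$, the map $R\mapsto\operatorname{diag}(1,1,-1)R\mathsf M$ preserves Haar measure, sends $\omega$ to $\mathsf M\omega$, and leaves the value of $\Theta$ unchanged when $x$ is replaced by $\mathsf Mx$. In both cases, $0\le c_T\le\bar\rho:=\max\rho/\min\rho$.

\emph{Step 5: counting.} Write $\Pi_V=\Pi_++\Pi_-$, where $\Pi_-$ projects onto the right singular vectors of $J(f_0)$ with singular value less than $K^{-4}$. Since $\|\Psi\|_*=O(K^{11/4})$, equations \eqref{eq:read} and \eqref{eq:packet} give
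\[
 \Pi_-(\varphi+c_T\,\varphi\circ\mathsf M_T)\to0
\]
for each of $L$ triangles $T$. The packets $\varphi\circ\mathsf M_T$ have distinct centers, so they are asymptotically orthonormal. Averaging over the $L$ triangles yields $\limsup\|\Pi_-\varphi\|^2\le\bar\rho^2/L$.

Next, $\|\Pi_V\varphi\|\to1$. Indeed, let $\chi_1\in C_c^\infty(\mathcal B)$ equal one near $x_0$. Then $\|\varphi-\chi_1\varphi\|\to0$ and $\|(\Delta+K^2|k_0|^2)\chi_1\varphi\|=O(K^{3/2})$. As $|k_0|<1$, the assertion follows from the spectral theorem.

Thus $\liminf\|\Pi_+\varphi_{x,k}\|^2\ge1-\bar\rho^2/L$ for almost every admissible $(x,k)$. The wave packets resolve the identity, so
\[
 \operatorname{rank}\Pi_+=\frac{K^3}{(2\pi)^3}\iint\|\Pi_+\varphi_{x,k}\|^2\,dx\,dk .
\]
As $\eta\to0$, the volume of the admissible set tends to $(4\pi/3)^2$, and $(4\pi/3)^2/(2\pi)^3=2/(9\pi)$. Fatou's lemma and \eqref{eq:weyl} complete the proof, for $\eta$ small and $L$ large.
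\end{proof}

\subsection{Proof of Theorem~\ref{thm:cond}}

Apply Lemma~\ref{lem:witness} with $\epsilon/2$. Let $\Psi_i,v_i$, $i\le q$, be the leading singular vectors of $J(f_0)$, where $q=\lceil(1-\epsilon/2)p\rceil$. Write $\zeta=X/\sqrt p$ with $X$ standard Gaussian, and consider
\[
 Q(X)=\det\big[\langle\Psi_i,J(f_\circ+\alpha X/\sqrt p)\,v_j\rangle_*\big]_{i,j\le q}.
\]
This is a polynomial of degree $D=(r-1)q$. Its top homogeneous part $Q_0=\sum_{|\ell|=D}c_\ell X^\ell$ is obtained by setting $f_\circ=0$. By Lemma~\ref{lem:witness},
\[
 |Q_0(f_0/\|f_0\|)|\ge\Big(\frac{\alpha}{\sqrt p\,K^2}\Big)^{D}K^{-4q}\ge K^{-Cp}.
\]
The Hermite expansion of $Q$ gives $\E Q^2\ge\sum\ell!\,c_\ell^2$. By Cauchy--Schwarz, this sum is at least $\sup_{|x|=1}Q_0(x)^2$. Hence $(\E Q^2)^{1/2}\ge K^{-Cp}$.

The Carbery--Wright inequality~\cite{cw} states that a polynomial of degree at most $D$ in standard Gaussian variables satisfies
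\[
 \mathbb P\big(|Q|\le s^D(\E Q^2)^{1/2}\big)\le CDs\qquad(s>0).
\]
Take $s=K^{-5}$. With probability at least $1-1/K$, we then have both $|Q|\ge K^{-C'p}$ and $\|\zeta\|\le2$. On this event, all singular values of $J(f_\circ+\alpha\zeta)$ are at most a constant, by Lemma~\ref{lem:var}. The product of the $q$ largest is at least $|Q|$. Therefore at most $\epsilon p/2$ of these $q$ values are smaller than $K^{-3C'/\epsilon}$. \qed

\subsection{Proof of Theorem~\ref{thm:refine}(ii) and (iii)}

Take $r=4$ for (ii) and $r=3$ for (iii), and let $\bar f=\E[f\,|\,f_*]$. Then $\bar f$ has the law of $f_\circ+\alpha'\zeta$ with $\alpha/\sqrt2\le\alpha'\le\alpha$. The difference $f-\bar f$ is independent of $f_*$, and is an isotropic Gaussian vector in $V$ with $\E\|f-\bar f\|^2\le\tau^2$.

Apply Theorem~\ref{thm:cond} with $\epsilon/2$, and call the resulting exponent $A_1$. If its conclusion fails for $J(\bar f)$, output $\bar f$. Otherwise, let $(s_i,\Psi_i,v_i)$ be the singular triples of $J(\bar f)$ with $s_i\ge K^{-A_1}$, and output
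\[
 \hat f=\bar f+\sum_i\frac{T_{\Psi_i}-\mu_{\Psi_i}(\bar f)}{s_i}\,v_i .
\]
The first case contributes at most $\tau^2/K$ to the risk. In the second, the directions orthogonal to all $v_i$ contribute at most $\epsilon\tau^2/2$.

In the direction $v_i$, the error is $s_i^{-1}$ times the sum of two terms. One is the fluctuation $T_{\Psi_i}-\mu_{\Psi_i}(f)$. The other is the second-order Taylor remainder of $\mu_{\Psi_i}$ at $\bar f$. By Lemma~\ref{lem:var}, their second moments are at most $C\sigma^{2r}/N$ and $C\tau^4$. Hence
\[
 \E\|\hat f-f\|^2\le\Big(\frac\epsilon2+\frac1K\Big)\tau^2+CpK^{2A_1}\Big(\frac{\sigma^{2r}}{N}+\tau^4\Big).
\]
With $A=2A_1+4$, the right side is at most $\epsilon\tau^2$ under the stated hypotheses. \qed

\begin{thebibliography}{99}\small
\bibitem{rigid} A. Balanov, T. Bendory, D. Edidin. Orbit recovery under the rigid motions group. arXiv:2512.07405, 2025.
\bibitem{projections} A. Balanov, T. Bendory, D. Edidin. Group-invariant moments under tomographic projections. arXiv:2604.08330, 2026.
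\bibitem{weak} A. Balanov, T. Bendory, D. Edidin. Sample complexity of weak-signal latent-variable models. arXiv:2610.24770, 2026.
\bibitem{provable} A. Balanov, T. Bendory, D. Edidin, J. Katz, S. Kreymer, N. Sharon. Provable method of moments for cryo-EM. arXiv:2610.17892, 2026.
\bibitem{bandeira} A. S. Bandeira, B. Blum-Smith, J. Kileel, J. Niles-Weed, A. Perry, A. S. Wein. Estimation under group actions: recovering orbits from invariants. \emph{Appl. Comput. Harmon. Anal.} 66, 2023.
\bibitem{mtd} T. Bendory, N. Boumal, W. Leeb, E. Levin, A. Singer. Multi-target detection with application to cryo-electron microscopy. \emph{Inverse Problems} 35, 2019.
\bibitem{toward} T. Bendory, N. Boumal, W. Leeb, E. Levin, A. Singer. Toward single particle reconstruction without particle picking: breaking the detection limit. \emph{SIAM J. Imaging Sci.} 16, 2023.
\bibitem{sparse} T. Bendory, Y. Khoo, J. Kileel, O. Mickelin, A. Singer. Autocorrelation analysis for cryo-EM with sparsity constraints: improved sample complexity and projection-based algorithms. \emph{Proc. Natl. Acad. Sci. USA} 120, 2023.
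\bibitem{cw} A. Carbery, J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8, 2001.
\bibitem{elser} V. Elser. Three-dimensional structure from intensity correlations. \emph{New J. Phys.} 13, 2011.
\bibitem{fan} Z. Fan, R. R. Lederman, Y. Sun, T. Wang, S. Xu. Maximum likelihood for high-noise group orbit estimation and single-particle cryo-EM. \emph{Ann. Statist.} 52, 2024.
\bibitem{gill} R. D. Gill, B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 1995.
\bibitem{gromov} M. Gromov. Isoperimetry of waists and concentration of maps. \emph{Geom. Funct. Anal.} 13, 2003.
\bibitem{henderson} R. Henderson. The potential and limitations of neutrons, electrons and X-rays for atomic resolution microscopy of unstained biological molecules. \emph{Q. Rev. Biophys.} 28, 1995.
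\bibitem{kam} Z. Kam. The reconstruction of structure from electron micrographs of randomly oriented particles. \emph{J. Theoret. Biol.} 82, 1980.
\bibitem{krs} H. Koch, A. R\"uland, M. Salo. On instability mechanisms for inverse problems. arXiv:2012.01855, 2020.
\bibitem{kuchment} P. Kuchment, L. Kunyansky. Mathematics of thermoacoustic tomography. \emph{European J. Appl. Math.} 19, 2008.
\bibitem{landau} H. J. Landau. Necessary density conditions for sampling and interpolation of certain entire functions. \emph{Acta Math.} 117, 1967.
\bibitem{last} G. Last, M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{liumoitra} A. Liu, A. Moitra. Algorithms from invariants: smoothed analysis of orbit recovery over $SO(3)$. arXiv:2106.02680, 2021.
\bibitem{mandache} N. Mandache. Exponential instability in an inverse problem for the Schr\"odinger equation. \emph{Inverse Problems} 17, 2001.
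\bibitem{memarian} Y. Memarian. On Gromov's waist of the sphere theorem. \emph{J. Topol. Anal.} 3, 2011.
\end{thebibliography}
\end{document}
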